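\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\CW}{\mathit{CW}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ol}{\overline}

\begin{document}

\title[The equivariant Khovanov spectrum remembers a half-axis]{The equivariant Khovanov spectrum of a strongly invertible knot remembers a half-axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\ZZ/2$-equivariant Khovanov spectrum of a strongly invertible knot is an invariant of the inversion together with an oriented half-axis. The associated localization spectral sequence does not depend on the half-axis, but the spectrum does. We compute the effect on the mod~$2$ homology of the geometric fixed points for every strongly invertible knot, and give infinitely many examples in which $\Sq^2$ on Borel cohomology detects it.
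\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tau$ be the $180^\circ$ rotation about the $z$-axis, and let $G=\ZZ/2$ be the group it generates. A knot $K\subset S^3$ is \emph{strongly invertible} if $\tau(K)=K$ and $K$ meets the axis twice. These two points cut the axis, a circle, into two \emph{half-axes}. A \emph{direction} is a choice of oriented half-axis~\cite{Sak,BI}. A strongly invertible knot in $\RR^3$ has a preferred direction: the bounded half-axis, oriented upwards. A generic projection along the axis gives an \emph{intravergent} diagram $D$, which has a single $\tau$-fixed crossing, at the origin.

Lipshitz and Sarkar~\cite{LS24} used such a diagram to make $G$ act on the Khovanov spectrum of $K$. They identified the geometric fixed points with a mapping cone of two annular Khovanov spectra of the quotient diagram $\ol D$, and deduced a localization spectral sequence starting from the Khovanov homology of $K$. They expected the spectral sequence to be an invariant of the strong inversion, but left this open.

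For periodic links, the corresponding equivariant spectra are invariants, by work of Stoffregen--Zhang~\cite{SZ} and Borodzik--Politarczyk--Silvero~\cite{BPS}. For strong inversions, earlier invariance results are algebraic and use diagrams in which the axis lies in the plane: see Lobb--Watson~\cite{LW}, Sano~\cite{San}, and Borodzik--Dai--Mallick--Stoffregen~\cite{BDMS}. Chen--Yang~\cite{CY} showed that the two kinds of diagram induce the same involution on Khovanov homology.

In this paper we determine what the action on the spectrum is an invariant of. The answer differs from the answer for chain complexes. Let $\sigma$ be the sign representation, let $N_-$ and $\ol N_-$ be the numbers of negative crossings of $D$ and $\ol D$, and put
\begin{equation}\label{eq:norm}
 V(D)=\ol N_-+(N_--\ol N_-)\sigma,\qquad \X_j(D)=\Sigma^{-V(D)}|F_j(D)|.
\end{equation}
Here $|F_j(D)|$ is the unnormalized equivariant spectrum in quantum grading $j$, recalled in Section~\ref{sec:conv}. We write $\Phi$ for geometric fixed points.

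\begin{theorem}\label{thm:inv}
The genuine $G$-equivariant stable homotopy type of $\X_j(D)$ depends only on $j$ and the directed strongly invertible knot represented by $D$.
\end{theorem}

For chain complexes over $\FF_2$, the direction can be forgotten.

\begin{theorem}\label{thm:chain}
Up to quasi-isomorphism of bigraded complexes of $\FF_2[G]$-modules, the Khovanov complex $\CKh(D;\FF_2)$ depends only on the strong inversion. In particular, the spectral sequence of \cite[Theorem 1.1]{LS24} is an invariant of the strong inversion from the $E^1$-page on.
\end{theorem}

For spectra, it cannot. The two half-axes are represented by diagrams $D^+$ and $D^-$, obtained by closing one symmetric long diagram $T$ with an overpass or an underpass. The quotient of $T$ is a knotoid in the sense of Turaev~\cite{Tur} (see also~\cite{BBHL}). Let $W(t,q,u)$ be the Poincar\'e polynomial of its mod~$2$ winding homology~\cite{Kut}, normalized as in Section~\ref{sec:fixed}; the variable $u$ records the winding grading.

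\begin{theorem}\label{thm:regrade}
For every strongly invertible knot,
\[
 \sum_{i,j}\dim H_i\bigl(\Phi\X_j(D^\pm);\FF_2\bigr)\,t^iq^j=(1+tq^2)\,W(t,q,t^{\pm1}).
\]
\end{theorem}

\begin{corollary}
Suppose that, in some quantum grading, the winding gradings of a homogeneous basis for the winding homology have nonzero sum. Then the equivariant spectra for the two half-axes are not equivalent.
\end{corollary}

\begin{proof}
If they are equivalent, then $W(t,q,t)=W(t,q,t^{-1})$. Differentiate at $t=1$.
\end{proof}

The difference is already present for the trefoil, and it survives in Borel cohomology.

\begin{theorem}\label{thm:example}
For odd $m\geq1$, consider the pretzel knot $P(m,m,1)$ with the inversion exchanging its first two twist regions. For one half-axis $\Phi\X_{-1}\simeq S^{m+1}$, and for the other $\Phi\X_{-1}\simeq S^{m+3}$. In both cases $H^*_G(\X_{-1};\FF_2)$ is free of rank one over $H^*(BG;\FF_2)$, and $\Sq^2$ vanishes on the generator in exactly one of them. The discrepancy cannot be removed by changing the suspension in Formula~\eqref{eq:norm}.
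\end{theorem}

So the two actions have the same underlying spectrum and the same mod~$2$ Borel chain complex, but are inequivalent even as homotopy coherent actions.

These results settle the invariance question, but they fall short of a new topological application. In Theorem~\ref{thm:example}, for instance, the two half-axes are already distinguished by their quotient knots. Whether Khovanov homology can detect that a knot is not invertible is left open.

Section~\ref{sec:conv} fixes conventions and collects properties of the equivariant spectra. Theorem~\ref{thm:inv} is proved in Section~\ref{sec:inv}, Theorem~\ref{thm:chain} in Section~\ref{sec:half}, and Theorem~\ref{thm:regrade} in Section~\ref{sec:fixed}. The examples are computed in Section~\ref{sec:ex}.

\section{Conventions and equivariant realizations}\label{sec:conv}

We use the conventions of~\cite{LS24}. A Khovanov generator for a diagram with $N$ crossings is a vertex $v\in\{0,1\}^N$ and a labeling of the circles of the $v$-resolution by $1$ and $X$. Its homological grading is $|v|-N_-$ and its quantum grading is $N-3N_-+|v|+\#X-\#1$. The differential runs from $1$-resolutions to $0$-resolutions and uses the Frobenius algebra $\ZZ[X]/(X^2)$.

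The generators in quantum grading $j$ form a functor $F_j(D)$ from the cube to the Burnside category~\cite{LLS}. Its edges are determined by the differential. Its two-dimensional faces are forced, except for \emph{ladybugs}: two interlaced surgery arcs on a single circle. At a ladybug one uses a matching which depends only on the configuration in the oriented $2$-sphere~\cite[Section 5.4]{LS14}. Consequently, an orientation-preserving symmetry $\tau$ of the diagram gives an external $G$-action on $F_j(D)$; see \cite[Lemma 4.1]{LS24}. We usually omit $j$.

Let $C$ be a finite $G$-set and let $F$ be a Burnside functor on $\{0,1\}^C$ with an external action. Stoffregen--Zhang \cite[Sections 4 and 5]{SZ} refine $F$ to an equivariant homotopy coherent cube of wedges of representation spheres, using box maps (see also \cite[Proposition 4.3]{LS24}). Its total cofiber, desuspended by the representation used for the boxes, is a finite genuine $G$-spectrum $|F|$. Up to equivalence, $|F|$ is independent of the choices. Its cellular chain complex is the total complex of $F$, and $\Phi|F|$ is the realization of the fixed point functor. We call the total complex of that functor the \emph{fixed complex}. A fixed generator at $v$ has degree equal to the number of $G$-orbits in the support of $v$.

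By \cite[Lemma 4.2]{LS24}, the fixed complex of $F(D)$ is a mapping cone
\begin{equation}\label{eq:cone}
 \mathit{ACKh}(\ol D_1)\longrightarrow\mathit{ACKh}(\ol D_0)
\end{equation}
of annular Khovanov complexes. Here $\ol D_w$ is the quotient of the $w$-resolution of the central crossing. The map is supported near the axis, where one strand moves across it. If the axis is forgotten, both $\ol D_w$ give the same diagram $\ol D$.

We need three formal properties of realizations.
\begin{enumerate}[label=(R-\arabic*),leftmargin=*]
\item\label{R:sub} An invariant set of generators which spans a subcomplex gives a cofiber sequence of $G$-spectra.
\item\label{R:face} Suppose $F$ is supported on the face where the coordinates in an invariant set $C'\subset C$ are fixed at an invariant vertex $v'$. Then $|F|$ is the realization of that face, suspended by the permutation representation on the support of $v'$.
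\item\label{R:fold} Suppose $c\in C$ is fixed. Replace $c$ by a pair $a,b$ exchanged by $\tau$, and let $\pi$ be the map of cubes given by $v_c=\max(v_a,v_b)$. Then $|\pi^*F|\simeq|F|$.
\end{enumerate}
For \ref{R:sub}, restrict a box refinement to the given boxes. For \ref{R:face}, take the total cofiber in the $C'$-directions first. For \ref{R:fold}, pull back a box refinement and take the total cofiber in the $(a,b)$-directions first. The resulting square has a space $Y_1$ at three vertices, joined by identity maps, and $Y_0$ at $(0,0)$. The homotopy colimit over the first three vertices is $Y_1\wedge[-1,1]_+$, with $\tau$ reflecting the interval. The interval is equivariantly contractible, so the total cofiber is the cofiber of $Y_1\to Y_0$.

Call a functor \emph{negligible} if its total complex and its fixed complex are both acyclic over $\ZZ$. A finite $G$-spectrum with acyclic underlying spectrum and acyclic geometric fixed points is contractible. So \ref{R:sub} gives:

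\begin{lemma}\label{lem:negligible}
Suppose $F$ has a finite filtration by invariant subcomplexes spanned by generators, and all subquotients except one, $F'$, are negligible. Then $|F|\simeq|F'|$.\qed
\end{lemma}

\section{Invariance of the spectrum}\label{sec:inv}

An orientation-preserving diffeomorphism of $S^3$ which commutes with $\tau$ and preserves the orientation of the axis is equivariantly isotopic to the identity. (Straighten it near the axis and apply Cerf's theorem to the complementary solid torus in the quotient.) Keeping $\infty$ on the half-axis that was not chosen, equivalence of directed strongly invertible knots becomes equivariant isotopy in $\RR^3$.

As in the proof of \cite[Proposition 4.6]{LS24}, a generic equivariant isotopy changes the diagram by symmetric planar isotopy and two kinds of moves. The first is a pair of Reidemeister moves in disjoint disks $B$ and $\tau B$. The second occurs when the two strands at the origin become tangent. It replaces the central crossing by a row of three crossings $a,c,b$ between the same two strands, where $c$ is central and $\tau a=b$.

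Call a smoothing in this row \emph{straight} if it runs along the row and \emph{turned} otherwise. The \emph{central move} is the version in which the $0$-resolutions of $a$, $b$, and the original crossing are straight, while the $0$-resolution of $c$ is turned. The other version follows from it. Indeed, performing the other version and then a central move gives a row of five crossings, which a pair of Reidemeister II moves reduces to the original one.

Both lemmas below also apply to invariant links meeting the axis twice, with orientations of the link and its quotient carried along the moves. We will use this only for unlinks, where the orientations do not affect $V(D)$.

\begin{lemma}\label{lem:pair}
A symmetric pair of Reidemeister moves does not change $\X_j$.
\end{lemma}

\begin{proof}
The argument is the one used for periodic links in~\cite{SZ}; we check that the central crossing does not interfere. It suffices to treat Reidemeister moves I and II and the braid-like form of move III, which inserts six crossings in a trivial three-strand tangle. In each case let $D'$ be the diagram with more crossings.

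A \emph{local type} is a resolution of the new crossings in $B$ together with labels on the closed circles inside $B$. The invariance proof in \cite[Section 6]{LS14} partitions the local types into sets $S_1,\dots,S_n$ with the following properties, whatever the diagram outside $B$.
\begin{itemize}[leftmargin=*]
\item Each union $S_1\cup\dots\cup S_p$ spans a subcomplex.
\item One set $S_s$ consists of a single type. After deleting its closed circles, it is the crossingless tangle in $B$ from $D$.
\item Every other $S_p$ spans the mapping cone of an isomorphism, which either merges a circle in $B$ labeled $1$ or splits off a circle in $B$ labeled $X$.
\end{itemize}
The vertex of $S_s$ has $r$ coordinates equal to $1$, where $r$ is the number of new negative crossings. So $r$ is $0$ or $1$ for move I, $1$ for move II, and $3$ for move III, independently of orientations.

A generator of $D'$ has a type in $B$ and a type in $\tau B$. Ordering the unordered pairs $\{p,p'\}$ compatibly with $p+p'$ gives an invariant filtration, with subquotients spanned by $(S_p\times S_{p'})\cup(S_{p'}\times S_p)$. Unless $p=p'=s$, each summand is the cone of an isomorphism, hence acyclic. If $p\neq p'$, there are no fixed generators. If $p=p'\neq s$, the fixed complex is the $S_p$-subquotient of~\eqref{eq:cone}. Circles inside $B$ are inessential in the quotient annulus, so the same local map is an isomorphism of annular complexes, and this fixed complex is acyclic too.

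By Lemma~\ref{lem:negligible}, only $S_s\times S_s$ remains. Its resolutions are those of $D$, up to planar isotopy and circles with fixed labels. This identification preserves the action, the ladybug matchings, and the quantum grading. By~\ref{R:face},
\[
 |F(D')|\simeq\Sigma^{r(1+\sigma)}|F(D)|.
\]
Finally, $N_-$ increases by $2r$ and $\ol N_-$ by $r$, so $V(D')=V(D)+r(1+\sigma)$.
\end{proof}

For the central move, the usual Reidemeister II cancellation is not equivariant: it must choose between $a$ and $b$. We keep both and use~\ref{R:fold} instead.

\begin{lemma}\label{lem:central}
The central move does not change $\X_j$.
\end{lemma}

\begin{proof}
Let $D'$ be obtained from $D$ by the move. Its local resolutions are as follows, where $L$, $R$, and $M$ are small closed circles.
\[
\begin{array}{c|l@{\qquad\quad}c|l}
(v_a,v_c,v_b)&&(v_a,v_c,v_b)&\\ \hline
(0,1,0)&\text{straight}&(0,0,0)&\text{turned}\\
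(1,1,0)&\text{turned}&(1,0,0)&\text{turned},\ L\\
(0,1,1)&\text{turned}&(0,0,1)&\text{turned},\ R\\
(1,1,1)&\text{turned},\ M&(1,0,1)&\text{turned},\ L,R
\end{array}
\]
The rotation exchanges $L$ and $R$ and preserves $M$. Divide the generators into three invariant sets:
\begin{itemize}[leftmargin=*]
\item $Z$: those at $(1,1,1)$ with $M=X$, and those at $(1,0,1)$ with $L=R=X$;
\item $Y$: the remaining generators with $v_c=0$;
\item $Q$: the remaining generators with $v_c=1$.
\end{itemize}
Both $Y$ and $Y\cup Q$ span subcomplexes.

The complex $Z$ and its fixed complex are cones of the isomorphism $X\mapsto X\otimes X$. In $Y$, the generators with $v_a=0$ and those with $v_a=1$, $L=1$ span a subcomplex, which is the cone of the isomorphism merging $L$. The quotient is spanned by $(1,0,0)$ with $L=X$ and $(1,0,1)$ with $(L,R)=(X,1)$, and is the cone of the isomorphism merging $R$. The fixed complex of $Y$ involves only $(0,0,0)$ and $(1,0,1)$ with $L=R=1$, and is the cone of the isomorphism merging both circles. So $Y$ and $Z$ are negligible, and $|F(D')|\simeq|Q|$.

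We claim that $Q$, as a functor on the face $v_c=1$, is $\pi^*F(D)$. Forgetting the circle $M$, which is labeled $1$, identifies the generators equivariantly. The two edges out of $(1,1,1)$ merge $M$ and so are identities. The two edges into $(0,1,0)$ are the saddle at the central crossing of $D$. Hence the edges agree.

It remains to compare ladybugs. The surgery arcs at $a$ and $b$ are parallel, so they do not form a ladybug with each other. An arc that cuts off $M$ is not interlaced with any other arc. Every other two-dimensional face is identified with a face for $D$ by a planar isotopy, after deleting $M$ if it is present, and so has the same matching. This proves the claim.

By \ref{R:face} and \ref{R:fold}, $|F(D')|\simeq\Sigma|F(D)|$. Forgetting the symmetry, the move is a Reidemeister II move, so $N_-$ increases by $1$. The quotient diagram acquires a kink whose loop is cut off by the $1$-resolution, so $\ol N_-$ also increases by $1$. Thus $V(D')=V(D)+1$. The formula for the quantum grading shows that $j$ is preserved.
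\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Combine Lemmas~\ref{lem:pair} and~\ref{lem:central}.
\end{proof}

These proofs also give zigzags of equivariant quasi-isomorphisms between the Khovanov complexes over $\FF_2$. The only step that is not an inclusion or a projection is~\ref{R:fold}. There, use the chain map which kills the generators at $(v_a,v_b)=(1,1)$ and sends every other generator to its image under $\pi$.

\section{Changing the half-axis}\label{sec:half}

A \emph{symmetric long diagram} $T$ is a $\tau$-invariant diagram of a knotted arc in a disk, with endpoints on the boundary, which passes through the origin at a point that is not a crossing. Choose an invariant embedded arc $\ell$ in the disk which joins the endpoints of $T$, is transverse to $T$, and misses its crossings. Closing $T$ with $\ell$ as an overpass or an underpass gives intravergent diagrams $D^+$ and $D^-$. Closing it through $\infty$ instead gives a diagram $\widehat T$ on $S^2$. This is invariant under rotation about the poles $0$ and $\infty$, and has no fixed crossing.

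The diagrams $D^+$ and $D^-$ represent the same strong inversion, with opposite half-axes. Indeed, each consists of $T$, inside a ball, and a trivial invariant arc outside the ball, and they differ by sliding the fixed point of this arc along the axis through $\infty$. Conversely, every strongly invertible knot arises this way, with either orientation of the axis: take $T$ to be the part of the knot outside a small invariant ball around one fixed point.

Filtering by the crossings of $T$ in order to move $\ell$ is the idea behind the sweep-around arguments of Morrison--Walker--Wedrich~\cite{MWW} and Chen--Yang~\cite{CY}. We combine it with truncation, which is automatically equivariant.

\begin{proposition}\label{prop:formal}
There are zigzags of bigraded, $G$-equivariant quasi-isomorphisms
\[
 \CKh(D^+;\FF_2)\simeq\CKh(\widehat T;\FF_2)\simeq\CKh(D^-;\FF_2).
\]
They are induced by vertexwise quasi-isomorphisms of cubes indexed by the crossings of $T$.
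\end{proposition}

\begin{proof}
Let $D$ be either $D^+$ or $D^-$. For a resolution $v$ of the crossings of $T$, let $D_v=T_v\cup\ell$. This is a diagram of an unlink. Let $C_v$ be its unnormalized Khovanov complex over $\FF_2$. Then $\CKh(D;\FF_2)$ is, up to a shift, the total complex of the strictly commuting, strictly equivariant cube $v\mapsto C_v$.

The homology of $C_v$ lies in the single degree $N_-(D_v)$. This number is independent of $v$. To see this, note that closed circles of $T_v$ contribute zero to the signed count of crossings with $\ell$, while the contribution of the arc depends only on its germs at the endpoints. Call the common degree $d$. The same count applies to $T$ itself, so $N_-(D)=N_-(T)+d$.

Let $C'_v\subset C_v$ consist of the cycles of degree $d$ and all chains of higher degree. The maps
\[
 C_v\longleftarrow C'_v\longrightarrow H_d(C_v)
\]
are quasi-isomorphisms, and commute with the edge maps and with $\tau$. It remains to identify the cube $v\mapsto H_d(C_v)$.

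Let $A_v$ be the tensor product of one copy of $\FF_2[X]/(X^2)$ for each component of $T_v$. The basepoint actions make $H_d(C_v)$ a free $A_v$-module of rank one~\cite{HN}. Over $\FF_2$, such a module has a unique homogeneous generator. This gives a canonical isomorphism $H_d(C_v)\cong A_v$, which therefore commutes with $\tau$.

The edge maps commute with the basepoint actions. They are nonzero: the cone of an edge map computes the homology of an unlink with the smaller of the two numbers of components, and this has less than the total rank of source and target. For a merge, the quantum grading now forces $1\mapsto1$. For a split into components with variables $X_1$ and $X_2$, the image of $1$ is a nonzero linear form annihilated by $X_1+X_2$, hence equals $X_1+X_2$. So the cube is the Khovanov cube of $\widehat T$. The gradings agree because $N_-(D)=N_-(T)+d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
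Invariance for a fixed direction was noted at the end of Section~\ref{sec:inv}. Proposition~\ref{prop:formal} changes the half-axis. To reverse the orientation of the axis, rotate by $180^\circ$ about a horizontal line. This reflects the diagram and switches all its crossings, so it reflects every resolution and leaves the complex over $\FF_2$, with its action, unchanged.

The spectral sequence in~\cite{LS24} comes from filtering the Tate complex
\[
 \bigl(\CKh(D;\FF_2)\otimes\FF_2[\theta^{\pm1}],\ \partial+\theta(1+\tau)\bigr)
\]
by powers of $\theta$. An equivariant quasi-isomorphism induces a map of these spectral sequences which is an isomorphism on the $E^1$-page.
\end{proof}

\section{The geometric fixed points}\label{sec:fixed}

The quotient $\ol T$ of $T$ is a knotoid diagram, running from one pole of the sphere to the other. A resolution $\ol v$ of $\ol T$ consists of an arc joining the poles and some circles. Let $v$ be the symmetric resolution of $T$ above it. Each circle lifts to a pair of circles exchanged by $\tau$.

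Let $\CW$ be the $\FF_2$-vector space generated by resolutions of $\ol T$ with their circles labeled $1$ or $X$. Saddles involving only circles act by the usual formulas. Merging a circle into the arc is the identity if its label is $1$, and zero otherwise. A circle split off from the arc is labeled $X$. A saddle which turns the arc into another arc, without changing the circles, acts by zero.

We give a generator three gradings.
\begin{itemize}[leftmargin=*]
\item Its homological grading is $i=|\ol v|-N_-(\ol T)$.
\item Its quantum grading $j$ is that of its symmetric lift to $\widehat T$, with the lift of the arc labeled $1$.
\item Its winding grading is $\omega=n(\ol v)-n$. Here $n(\ol v)$ is the number of negative crossings in the quotient of $D_v^+$, and $n$ is the number of negative crossings of the quotient of $D^+$ which lie on the image of $\ell$.
\end{itemize}
Circles have zero algebraic intersection with the image of $\ell$, so the differential preserves $\omega$. It also preserves $j$ and lowers $i$ by one. Define
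\[
 W(t,q,u)=\sum_{i,j,\omega}\dim H_{i,j,\omega}(\CW)\,t^iq^ju^\omega.
\]
Apart from coefficients and grading conventions, this is Kutluay's winding homology~\cite{Kut}. We use only the definition.

The rotation preserves the orientation of $S^2$, so $F(\widehat T)$ also has an external $G$-action.

\begin{lemma}\label{lem:sphere}
Over $\FF_2$, the fixed complex of $F(\widehat T)$ is the direct sum of two copies of $\CW$, one for each label on the lift of the arc.
\end{lemma}

\begin{proof}
An edge of the fixed cube is a pair of saddles exchanged by $\tau$. Its coefficients count the fixed elements of the composite correspondence, so modulo $2$ they are the coefficients of the composite map between symmetric generators.

If the quotient saddle involves only circles, its lifts act independently, and we recover the usual formulas. Merging a pair of circles into the invariant circle is the identity if both are labeled $1$, and is zero if both are labeled $X$. Splitting off a pair has exactly one symmetric term, in which both are labeled $X$ and the invariant circle keeps its label. Finally, a saddle from the arc to another arc lifts to a ladybug, whose composite is multiplication by $2X$.
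\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regrade}]
Filter $|F(D^\pm)|$ and $|F(\widehat T)|$ by the number of $1$-resolved crossings of $T$. For a finite $G$-spectrum, the localization theorem naturally identifies the mod~$2$ homology of the Tate complex with $H_*(\Phi)\otimes\FF_2[\theta^{\pm1}]$. Applying this to the filtrations, and using Proposition~\ref{prop:formal} between the Tate complexes, gives an isomorphism of spectral sequences
\begin{equation}\label{eq:ss}
 E\bigl(\Phi|F(D^\pm)|\bigr)\otimes\FF_2[\theta^{\pm1}]\cong
 E\bigl(\Phi|F(\widehat T)|\bigr)\otimes\FF_2[\theta^{\pm1}].
\end{equation}
It preserves $j$. On the first page it also preserves the summands indexed by $\ol v$. On the right, the first page is the fixed complex itself. By Lemma~\ref{lem:sphere}, it is $\CW\oplus\CW$, and the differential of this complex is the only nonzero differential in the spectral sequence.

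On the left, the $\ol v$-summand is the homology of the fixed complex of $D_v^\pm$. This link is equivariantly isotopic to an unknot meeting the axis twice, together with distant pairs of unknots exchanged by $\tau$. For the diagram of the unknot with one positive crossing, the fixed complex has differential $X\mapsto X\otimes X$. Its homology has two generators, in homological grading $\epsilon$ and quantum grading $2\epsilon-1$, for $\epsilon\in\{0,1\}$.

By the invariance proved in Section~\ref{sec:inv}, the $\ol v$-summand therefore has one generator for each $\epsilon$ and each labeling of the circles of $\ol T_{\ol v}$. Its unnormalized degree is $\epsilon$ plus the number of negative crossings in the quotient of $D_v^\pm$. For $D^+$, its degree in $\Phi\X(D^+)$ is thus
\[
 |\ol v|+n(\ol v)+\epsilon-\bigl(N_-(\ol T)+n\bigr)=i+\omega+\epsilon.
\]
Passing to $D^-$ switches every crossing on $\ell$, which changes this to $i-\omega+\epsilon$.

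For a given $\ol v$, the value of $\epsilon$ is determined by $j$ modulo $4$. On the right of~\eqref{eq:ss}, the same residue determines the label of the invariant circle, which is $1$ for $\epsilon=0$ and $X$ for $\epsilon=1$. So, for given $\ol v$ and $j$, the fixed homology on each side lies in a single degree, and~\eqref{eq:ss} is an $\FF_2$-linear isomorphism times a power of $\theta$.

Setting $\theta=1$, the spectral sequence on the left therefore starts from $\CW\oplus\CW$, graded by $i\pm\omega+\epsilon$, and collapses after taking its homology. The copy with $\epsilon=1$ is shifted by $2$ in quantum grading. This is the stated formula.
\end{proof}

\section{A family of examples}\label{sec:ex}

We prove Theorem~\ref{thm:example} by a direct computation, independent of Section~\ref{sec:fixed}.

Let $n$ be odd. Draw the closure of the $2$-braid $s^{2n}$ around the origin, where $s$ is the crossing whose $0$-resolution is the identity braid. Pull two opposite arcs of the inner strand to the origin and join them by a crossing, so that each of the two resulting twist regions has $n$ crossings. Let $A_n$ be the diagram in which this crossing is alternating, and $B_n$ the one in which it is not. These are intravergent diagrams of $P(n,n,1)$ and $P(n,n,-1)$. In the twist regions the strands are antiparallel and all crossings are negative. Both quotient diagrams are the closure of the positive braid $s^n$. Hence
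\[
 N_-(A_n)=2n+1,\qquad N_-(B_n)=2n,\qquad \ol N_-=0.
\]

\begin{lemma}
The diagrams $A_m$ and $B_{m+2}$ represent the same strong inversion, with opposite half-axes.
\end{lemma}

\begin{proof}
In $B_{m+2}$, the overpass at the origin continues over the next crossing in each direction, and then borders the unbounded region. So $B_{m+2}$ has the form $D^+$, with three crossings on $\ell$. Switching them makes the central crossing alternating and reverses one crossing at an end of each twist region. A symmetric pair of Reidemeister II moves now turns $D^-$ into $A_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $j_0=-4m-5$. The diagram $A_m$ is reduced and alternating. Its all-$0$ resolution has $3$ circles and its all-$1$ resolution has $2m$. So there is exactly one generator in each of the extreme quantum gradings $j_0$ and $-1$. By \ref{R:face} and Formula~\eqref{eq:norm},
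\begin{equation}\label{eq:A}
 \X_{j_0}(A_m)\simeq S^{-(2m+1)\sigma},\qquad
 \X_{-1}(A_m)\simeq S^{(m+1)(1-\sigma)}.
\end{equation}
Their geometric fixed points are $S^0$ and $S^{m+1}$.

Now let $n=m+2$, and compute the cone~\eqref{eq:cone} for $B_n$. The braid $s^n$ lies in a disk away from the axis, so we may replace its complex by the homotopy equivalent one
\[
 E_n\longrightarrow\cdots\longrightarrow E_1\longrightarrow I
\]
of \cite[Section 6.2]{Kho} and~\cite{BN}. Here $I$ is the identity tangle, $E_k$ is the cup-cap tangle in homological degree $k$ with quantum shift $2k-1$, and the last map is a saddle.

Let $w$ be the resolution of the central crossing, and put $j'=j-(N-3N_-)=j+4n-1$. Then $j'$ is the sum of $w$, twice the quantum shift, $\pm1$ for each essential circle, and $\pm2$ for each inessential circle, with positive sign for the label $X$. The generators are:
\[
\begin{array}{c|c|l|c|c}
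\text{tangle}&w&\text{circles}&\text{degree}&j'\\ \hline
I&0&\text{two essential}&0&2,\ 0,\ 0,\ -2\\
I&1&\text{one essential, one inessential}&1&4,\ 2,\ 0,\ -2\\
E_k&0&\text{one inessential}&k&4k,\ 4k-4\\
E_k&1&\text{one essential}&k+1&4k,\ 4k-2
\end{array}
\]
For $j=-1$ we have $j'=4n-2\geq10$. There is a single generator, in degree $n+1=m+3$. For $j=j_0$ we have $j'=2$, and there are three generators, in degrees $0$, $1$, and $2$. The differential from degree $2$ to degree $1$ splits an essential circle labeled $1$ into an essential circle labeled $1$ and an inessential circle labeled $X$, so it is an isomorphism. Therefore
\begin{equation}\label{eq:B}
 \Phi\X_{j_0}(B_{m+2})\simeq S^0,\qquad \Phi\X_{-1}(B_{m+2})\simeq S^{m+3}.
\end{equation}

It remains to compute the Steenrod operations. Write $H^*(BG;\FF_2)=\FF_2[\theta]$. Suppose a finite $G$-spectrum $Y$ has underlying spectrum $S^e$ and geometric fixed points $S^d$. Then $H^*_G(Y;\FF_2)$ is free over $\FF_2[\theta]$ on a class $y$ of degree $e$. Localization is compatible with Steenrod operations, and identifies $y$ with $\theta^{e-d}\varphi$, where $\varphi$ generates $H^d(S^d;\FF_2)$. So the total Steenrod square is
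\[
 \Sq(y)=(1+\theta)^{e-d}\,y.
\]
In quantum grading $-1$ we have $e=0$ for both diagrams, and hence $\Sq^2y=\binom{d+1}{2}\theta^2y$. Exactly one of the consecutive even numbers $d=m+1$ and $d=m+3$ is divisible by $4$, so this vanishes for exactly one half-axis.

Finally, suspending all the $\X_j$ for one diagram by a virtual representation changes $e-d$ by the same integer in every quantum grading. By \eqref{eq:A} and~\eqref{eq:B}, the values of $e-d$ for the two half-axes agree in grading $j_0$ and differ by $2$ in grading $-1$. So no such suspension makes the spectra, or their Borel cohomologies as Steenrod modules, agree.
\end{proof}

\end{document}
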